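\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Osh}{{\mathcal O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}

\title[Equations for secant varieties of $\PP^2\times\PP^n$]{A short proof of the equations for secant varieties of $\PP^2\times\PP^n$ embedded by $\Osh(1,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

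\begin{document}

\begin{abstract}
Cartwright, Erman, and Oeding proved that, for $r\leq 5$, the minors of one matrix and the Pfaffians of another generate the ideal of the $r$th secant variety of $\PP^2\times\PP^n$ embedded by $\Osh(1,2)$. We give a short proof whose only input beyond textbook material is that generic Pfaffian ideals are Cohen--Macaulay. One further dimension count proves the same statement for $r=6$, the case they left open.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fix complex vector spaces $U$ and $V$ with $\dim U=3$ and $\dim V=n$. In bases, a partially symmetric tensor $x\in U^*\otimes S^2V^*$ is a triple $(A,B,C)$ of symmetric $n\times n$ matrices. The tensors
\[
u\otimes vv^t=(u_1vv^t,\;u_2vv^t,\;u_3vv^t),\qquad u\in\CC^3,\ v\in\CC^n,
\]
form the affine cone over $\PP^2\times\PP^{n-1}$ embedded by $\Osh(1,2)$. We say that $x$ has \defi{border rank} at most $r$ if it lies in the closure of the set of sums of $r$ such tensors. This closure is the cone over the $r$th secant variety, so equations for the secant variety give a test for border rank.

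Two families of equations are classical. One consists of the minors of a flattening. The other comes from a matrix used by Strassen~\cite{strassen}, which is skew-symmetric for partially symmetric tensors and was studied in that setting by Ottaviani~\cite{ottaviani}. Cartwright, Erman, and Oeding~\cite[Thm.~1.1]{ceo} showed that the two families generate the whole ideal when $r\leq 5$. They also showed that this fails for $r=7$, and left $r=6$ undecided. Our purpose is to give a simpler proof of their theorem. The proof also reaches the missing case.

\begin{thm}\label{thm:intro}
Let $n\geq 1$ and $1\leq r\leq 6$. The prime ideal of the $r$th secant variety of $\PP^2\times\PP^{n-1}\subseteq\PP(U^*\otimes S^2V^*)$ is generated by the $(r+1)\times(r+1)$ minors of
\[
\phi_x=\begin{pmatrix}A&B&C\end{pmatrix}
\]
together with the $(2r+2)\times(2r+2)$ principal Pfaffians of
\[
\psi_x=\begin{pmatrix}0&C&-B\\-C&0&A\\B&-A&0\end{pmatrix}.
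\]
\end{thm}

A family of minors or Pfaffians is understood to be empty if the matrix is too small to have any. The range of $r$ cannot be enlarged; see Example~\ref{ex:seven}.

We keep the outline of~\cite{ceo}: reduce to $n=r$, show that the Pfaffian scheme has no component consisting of triples that span only singular matrices, and use the Cohen--Macaulay property. In~\cite{ceo} this outline rests on three substantial ingredients, and we replace each by a short direct argument.

First, the bound on the dimension of the singular triples is taken there from work of Erman and Velasco~\cite[\S5]{ev}, for $n\leq5$. We show that these triples have codimension $2n+1$ for every $n$, by looking at the poles of the function $\sum_i p_i^2/(t+p_i)$. This is the main new step. The hypothesis $r\leq5$ then becomes the inequality $2r+1>\binom r2$.

Second, \cite{ceo} uses the theorem of Brennan, Pinto, and Vasconcelos~\cite[Thm.~3.1]{bpv} that the scheme of commuting pairs of symmetric matrices is integral. We need only a density statement about the set of such pairs, and the tangent space at one point. The density is proved by the argument of Motzkin and Taussky~\cite{mt}, in the form given by Guralnick~\cite{guralnick}, adapted to symmetric matrices.

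Third, the reduction to $n=r$ in \cite[\S\S4--5]{ceo} goes through a desingularization of the subspace varieties, a criterion for descending reducedness from it, and an inductive computation of their ideals. We use instead the fact that antisymmetrizing a monomial produces a multiple of a minor. This way of treating flattenings appears in Raicu~\cite[\S3]{raicu}, and the passage between sizes by highest weight vectors is the inheritance principle of Landsberg and Manivel~\cite{lm}.

In \S\ref{sec:flattening} we collect the basic properties of $\phi_x$ and $\psi_x$ and state the result on Pfaffians that we quote. The reduction to $n=r$ occupies \S\ref{sec:size}, and the bound on singular triples occupies \S\ref{sec:singular}. The proof for $r\leq5$ is completed in \S\ref{sec:main}. The last section, \S\ref{sec:six}, is needed only for $r=6$.

\begin{remark}
As in~\cite{ceo}, the ground field is $\CC$. We use characteristic zero both for complete reducibility in \S\ref{sec:size} and for the nonvanishing of a residue in Lemma~\ref{lem:pencil}.
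\end{remark}

\section{Flattenings of partially symmetric tensors}\label{sec:flattening}

Write $T_n=U^*\otimes S^2V^*$ for the affine space of triples and $R_n=S^\bullet(U\otimes S^2V)$ for its coordinate ring. The group $G=\GL_3\times\GL_n$ acts on $T_n$ by $(g,h)\cdot(u\otimes M)=gu\otimes hMh^t$. The integer $r\geq1$ is fixed and is omitted from the notation.

\begin{defn}
Let $\sigma\subseteq T_n$ be the irreducible $G$-stable variety of tensors of border rank at most $r$, and let $J_n\subseteq R_n$ be its prime ideal. Let $I_n\subseteq R_n$ be the ideal generated by the minors and Pfaffians in Theorem~\ref{thm:intro}, and let $\Sigma\subseteq T_n$ be the affine scheme that it defines.
\end{defn}

Our goal is the equality $I_n=J_n$. One inclusion is well known.

\begin{lemma}\label{lem:vanish}
The ideal $I_n$ is $G$-stable and is contained in $J_n$.
\end{lemma}

\begin{proof}
Let $L(u)$ be the matrix of the skew form $(y,z)\mapsto\det(u,y,z)$ on $\CC^3$. The matrices $\phi_x$ and $\psi_x$ are linear in $x$, and for $x=u\otimes M$ they are the Kronecker products $u^t\otimes M$ and $L(u)\otimes M$. Since $L(gu)=\det(g)\,(g^{-1})^tL(u)g^{-1}$, an element of $G$ changes $\phi_x$ by row and column operations, and changes $\psi_x$ by a congruence and a scalar. Thus $I_n$ is $G$-stable. For $x=u\otimes vv^t$ the two matrices have ranks at most $1$ and $2$, so on $\sigma$ they have ranks at most $r$ and $2r$.
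\end{proof}

Recall that the \defi{Schur complement} of an invertible block $H$ in $M=\left(\begin{smallmatrix}M_{11}&M_{12}\\M_{21}&H\end{smallmatrix}\right)$ is $N=M_{11}-M_{12}H^{-1}M_{21}$. It satisfies $\rank M=\rank H+\rank N$, and also $\Pf M=\Pf H\cdot\Pf N$ when $M$ is skew-symmetric of even size. The next computation goes back to Strassen~\cite{strassen}.

\begin{lemma}\label{lem:strassen}
Suppose that $A$ is invertible, and put $N=CA^{-1}B-BA^{-1}C$. Then $\rank\psi_x=2n+\rank N$. For $i<j\leq n$, the principal Pfaffian of $\psi_x$ on the rows $i,j,n+1,\dots,3n$ equals $\pm\det(A)N_{ij}$.
\end{lemma}

\begin{proof}
The lower right block $\left(\begin{smallmatrix}0&A\\-A&0\end{smallmatrix}\right)$ of $\psi_x$ has Pfaffian $\pm\det A$ and inverse $\left(\begin{smallmatrix}0&-A^{-1}\\A^{-1}&0\end{smallmatrix}\right)$, so its Schur complement is $N$.
\end{proof}

We quote the following classical theorem, which is also used in~\cite{ceo}.

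\begin{thm}[Kleppe--Laksov {\cite[Thm.~17]{kl}}]\label{thm:pfaffian}
Let $q>2r$. In the space of skew-symmetric $q\times q$ matrices, the $(2r+2)\times(2r+2)$ principal Pfaffians define a Cohen--Macaulay scheme of pure codimension $\binom{q-2r}{2}$.
\end{thm}

\section{Changing the size of the tensor}\label{sec:size}

In this section $r$ is arbitrary. We show that a single value of $n$ controls all the others.

\begin{prop}\label{prop:size}
If $I_r=J_r$, then $I_n=J_n$ for every $n$.
\end{prop}

The proof uses the following known property of minors; compare \cite[Thm.~3.1]{lw}, \cite[\S4]{ceo}, and \cite[\S3]{raicu}. For Schur modules and Schur--Weyl duality, see~\cite[Lectures~6 and~15]{fh}.

\begin{lemma}\label{lem:minors}
If $\lambda$ has more than $r$ parts, then every copy of the Schur module $S_\lambda V$ in $R_n$ lies in the ideal of $(r+1)\times(r+1)$ minors of $\phi_x$.
\end{lemma}

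\begin{proof}
Let $v_1,\dots,v_n$ be the basis of $V$, and let $x^a_{ij}=x^a_{ji}\in R_n$ be the $(i,j)$ entry of the $a$th matrix of the triple. The degree $d$ part of $R_n$ is spanned by the images of the $\GL(V)$-equivariant maps
\[
V^{\otimes 2d}\to R_n,\qquad
v_{i_1}\otimes v_{j_1}\otimes\dots\otimes v_{i_d}\otimes v_{j_d}\mapsto x^{a_1}_{i_1j_1}\cdots x^{a_d}_{i_dj_d},
\]
one for each $(a_1,\dots,a_d)\in\{1,2,3\}^d$. Hence its $\lambda$-isotypic component is spanned by images of the $\lambda$-isotypic component of $V^{\otimes2d}$. The first column of $\lambda$ has at least $r+1$ boxes. By Schur--Weyl duality, the latter component therefore lies in the span of the tensors obtained by antisymmetrizing a basis tensor in some $r+1$ positions.

Consider the image of such a tensor. If two of the chosen positions are the two indices of one variable, the image is zero, because $x^a_{ij}=x^a_{ji}$. Otherwise we may assume that the positions are those of $i_1,\dots,i_{r+1}$. The image is then a monomial times $\det\big(x^{a_l}_{i_kj_l}\big)_{1\leq k,l\leq r+1}$, and this determinant is zero or, up to sign, a minor of $\phi_x$.
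\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:size}]
For $m\leq n$, taking upper left corners gives a map $T_n\to T_m$, and padding with zeros gives a section of it. The induced ring maps $R_m\hookrightarrow R_n\to R_m$ compose to the identity. They respect the ideals $J$, since neither operation increases border rank. They respect the ideals $I$, since each generator goes to a generator or to zero. Therefore
\[
I_m=I_n\cap R_m\qquad\text{and}\qquad J_m=J_n\cap R_m.
\]
In particular, equality for size $r$ implies equality for all smaller sizes.

Now let $n>r$. The ideal $J_n$ is a sum of irreducible $\GL(V)$-modules; let $M\cong S_\lambda V$ be one of them. If $\lambda$ has more than $r$ parts, then $M\subseteq I_n$ by Lemma~\ref{lem:minors}. If not, a highest weight vector $f\in M$ has weight $(\lambda_1,\dots,\lambda_r,0,\dots,0)$, so it involves only the variables $x^a_{ij}$ with $i,j\leq r$. Thus $f\in J_n\cap R_r=J_r=I_r\subseteq I_n$. Since $I_n$ is $\GL(V)$-stable, again $M\subseteq I_n$.
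\end{proof}

\section{Nets of singular symmetric matrices}\label{sec:singular}

Lemma~\ref{lem:strassen} gives no information about a triple whose span contains no invertible matrix. We now show that there are few such triples. No classification of them is required; for their finer geometry, see~\cite{mokhtar}.

\begin{defn}
For $1\leq k\leq n$, let $P_k\subseteq T_n$ be the locally closed set of triples for which the largest rank of a linear combination of $A,B,C$ is $n-k$. Let $P$ be the closed set $P_1\cup\dots\cup P_n$.
\end{defn}

\begin{prop}\label{prop:singular}
We have $\codim P_k\geq 2(n-k)+3\binom{k+1}{2}$. In particular, $\codim P\geq 2n+1$, and $\codim P_k\geq 2n+5$ for $k\geq2$.
\end{prop}

We will normalize $A$ and then treat $B$ and $C$ separately. Put $m=n-k$ and $E=\left(\begin{smallmatrix}\Id_m&0\\0&0\end{smallmatrix}\right)$, and let $F_k$ be the set of symmetric $n\times n$ matrices $B$ such that $\rank(tE+B)\leq m$ for all $t\in\CC$.

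\begin{lemma}\label{lem:pencil}
The codimension of $F_k$ in $S^2V^*$ is at least $m+\binom{k+1}{2}$.
\end{lemma}

\begin{proof}
Since $F_k$ is a closed cone, it is enough to find a linear space of dimension $m+\binom{k+1}2$ that meets it only at the origin. Fix a nonzero $e\in\CC^k$ and take the space of matrices
\[
B=\begin{pmatrix}\diag(p_1,\dots,p_m)&p\,e^t\\ e\,p^t&D\end{pmatrix},
\]
where $p\in\CC^m$ and $D$ is a symmetric $k\times k$ matrix. Suppose that such a $B$ lies in $F_k$. For general $t$, the upper left block of $tE+B$ already has rank $m$, so its Schur complement vanishes:
\[
D=\Big(\sum_{i=1}^m\frac{p_i^2}{t+p_i}\Big)\,ee^t.
\]
The sum is therefore constant in $t$. Its residue at $t=-p_i$ is a positive integer multiple of $p_i^2$. Hence $p=0$, and then $D=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:singular}]
Let $Z$ be any nonempty $G$-stable closed subset of $P_k$. The open subset of $Z$ where $\rank A=m$ has the same dimension as $Z$, because its $\GL_3$-translates cover $Z$. The symmetric matrices of rank $m$ form the $\GL_n$-orbit of $E$, which has codimension $\binom{k+1}2$. Projecting to $A$ thus gives
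\begin{equation}\label{eq:fiber}
\codim Z=\binom{k+1}{2}+\codim\{(B,C)\mid (E,B,C)\in Z\},
\end{equation}
where the last codimension is taken in the space of pairs of symmetric matrices. The set on the right lies in $F_k\times F_k$. Taking $Z=P_k$ and applying Lemma~\ref{lem:pencil}, we obtain
\[
\codim P_k\geq 2m+3\binom{k+1}{2}=2n+\frac{k(3k-1)}{2}.\qedhere
\]
\end{proof}

\begin{remark}
The codimension of $P$ is exactly $2n+1$, since this is the codimension of the set of triples with a common kernel vector.
\end{remark}

\section{The first five secant varieties}\label{sec:main}

We can now prove the theorem of Cartwright, Erman, and Oeding.

\begin{thm}\label{thm:five}
If $r\leq5$, then $I_n=J_n$ for all $n$.
\end{thm}

What remains is to understand $\Sigma$ away from $P$ when $n=r$. We begin with the symmetric version of the argument of~\cite{mt,guralnick}.

\begin{lemma}\label{lem:commuting}
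The pairs $(f(C),C)$, with $C$ symmetric and $f$ a polynomial of degree less than $n$, are dense in the set of commuting pairs of symmetric $n\times n$ matrices.
\end{lemma}

\begin{proof}
Call a matrix \defi{cyclic} if it has a cyclic vector. This is an open condition, and any matrix commuting with a cyclic matrix is a polynomial in it of degree less than $n$. Given a commuting symmetric pair $(B,C)$, it suffices to find a symmetric cyclic matrix $Q$ that commutes with $B$. Indeed, $C+tQ$ is then cyclic for all but finitely many $t$, and for those $t$ the pair $(B,C+tQ)$ has the required form.

The operator $B$ is self-adjoint for the form $\langle v,w\rangle=v^tw$. We claim that $\CC^n$ is an orthogonal direct sum of $B$-stable subspaces on each of which $B$ is cyclic. The generalized eigenspaces are mutually orthogonal, so we may work in one of them, where $K=B-\lambda\Id$ satisfies $K^s\neq0=K^{s+1}$ for some $s\geq0$. The symmetric form $\langle v,K^sw\rangle$ is nonzero, so $\langle v,K^sv\rangle\neq0$ for some $v$. Then $\langle K^iv,K^jv\rangle$ is nonzero for $i+j=s$ and zero for $i+j>s$. Hence $v,Kv,\dots,K^sv$ span a nondegenerate $B$-stable subspace. Its orthogonal complement is also nondegenerate and $B$-stable, and the claim follows by induction.

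To obtain $Q$, add a scalar to $B$ on each summand, in such a way that different summands share no eigenvalue.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $n=r$. If $\Sigma\cap P$ has codimension greater than $\binom n2$ in $T_n$, then $I_n=J_n$.
\end{lemma}

\begin{proof}
As $n=r$, there are no minors among the generators of $I_n$. The linear embedding $x\mapsto\psi_x$ therefore identifies $\Sigma$ with a linear section of the scheme in Theorem~\ref{thm:pfaffian}, for $q=3n$. By Krull's theorem, every irreducible component of $\Sigma$ has codimension at most $\binom n2$ in $T_n$. So no component lies in $P$, and $\Sigma\setminus P$ is dense in $\Sigma$.

A point of $\Sigma\setminus P$ is $G$-equivalent to a triple $(\Id,B,C)$, and $BC=CB$ by Lemma~\ref{lem:strassen}. By Lemma~\ref{lem:commuting}, this is a limit of triples $(\Id,f(C'),C')$, and we may perturb the symmetric matrix $C'$ so that its eigenvalues $\lambda_1,\dots,\lambda_n$ are distinct. Then $C'$ has a basis of eigenvectors $w_i$ with $w_i^tw_j=\delta_{ij}$, and
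\[
(\Id,f(C'),C')=\sum_{i=1}^n\big(1,f(\lambda_i),\lambda_i\big)\otimes w_iw_i^t\in\sigma.
\]
Together with Lemma~\ref{lem:vanish}, this shows that $\Sigma=\sigma$ as sets. In particular $\Sigma$ is irreducible.

Now consider the point $x_0=(\Id,\diag(1,2,\dots,n),0)\in\Sigma$. The Pfaffian $\pm\det(A)N_{ij}$ of Lemma~\ref{lem:strassen} is linear in $C$, and its differential at $x_0$ is $\pm(j-i)\,dC_{ij}$. These $\binom n2$ differentials are independent, while $\codim\Sigma\leq\binom n2$. Hence $\Sigma$ is smooth at $x_0$ and has codimension exactly $\binom n2$.

Thus $\Sigma$ is a linear section of the expected dimension of a Cohen--Macaulay scheme, so it is Cohen--Macaulay and has no embedded components~\cite[Ch.~18]{eisenbud}. Being irreducible with a smooth point, it is reduced. Therefore $I_n=J_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
By Proposition~\ref{prop:size} we may assume that $n=r$. Since $n\leq5$, Proposition~\ref{prop:singular} gives $\codim P\geq2n+1>\binom n2$, and Lemma~\ref{lem:criterion} applies.
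\end{proof}

\section{The sixth secant variety}\label{sec:six}

For $n=6$ the set $P$ has codimension $13$, whereas Lemma~\ref{lem:criterion} asks for codimension $16$. The Pfaffians supply the three missing conditions, and this completes the proof of Theorem~\ref{thm:intro}.

\begin{thm}\label{thm:six}
If $r=6$, then $I_n=J_n$ for all $n$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:size} and Lemma~\ref{lem:criterion}, it suffices to take $n=6$ and show that $\codim(\Sigma\cap P)\geq16$. For $k\geq2$ we have $\codim P_k\geq17$ by Proposition~\ref{prop:singular}. For $k=1$, let $E=\diag(1,1,1,1,1,0)$ and
\[
\Omega=\{(B,C)\mid(E,B,C)\in\Sigma\cap P_1\}.
\]
The space of pairs has dimension $42$, so by~\eqref{eq:fiber} we must show that $\dim\Omega\leq27$.

Let $(B,C)\in\Omega$. The lower right entry of $B$ is the coefficient of $t^5$ in $\det(tE+B)$, so it is zero, and likewise for $C$. Write
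\[
B=\begin{pmatrix}B'&b\\b^t&0\end{pmatrix},\qquad C=\begin{pmatrix}C'&c\\c^t&0\end{pmatrix},\qquad b,c\in\CC^5.
\]
The two copies of $E$ in $\psi_x$ give an invertible principal block $\left(\begin{smallmatrix}0&\Id_5\\-\Id_5&0\end{smallmatrix}\right)$. Its Schur complement is the $8\times8$ matrix
\[
\begin{pmatrix}C'B'-B'C'&W\\-W^t&0\end{pmatrix},\qquad\text{where } W=\begin{pmatrix}C'b-B'c&c&-b\end{pmatrix}.
\]
Since $\rank\psi_x\leq12$, this matrix has rank at most $2$. Consequently
\[
\rank W\leq1\qquad\text{and}\qquad\rank(C'B'-B'C')\leq2.
\]

Consider first the part of $\Omega$ where $b\neq0$. The matrix $B$ lies in $F_1$, which has dimension at most $21-6=15$ by Lemma~\ref{lem:pencil}. Given $B$, the vector $c$ lies on the line $\CC b$. Given $B$ and $c$, the requirement $C'b\in B'c+\CC b$ imposes four independent affine linear conditions on the $15$ entries of $C'$, because $C'\mapsto C'b$ maps the symmetric matrices onto $\CC^5$. So this part has dimension at most $15+1+11=27$. Exchanging $B$ and $C$ gives the same bound where $c\neq0$.

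There remains the part where $b=c=0$. Consider the map $(B',C')\mapsto C'B'-B'C'$ from pairs of symmetric $5\times5$ matrices to skew-symmetric matrices. By Lemma~\ref{lem:commuting}, its fiber over zero has dimension at most $15+5=20$. The map is homogeneous, so by upper semicontinuity of fiber dimension at the origin, every fiber has dimension at most $20$. The skew-symmetric $5\times5$ matrices of rank at most $2$ form a variety of dimension $7$. So this part also has dimension at most $20+7=27$.
\end{proof}

Finally, the dimension count given for $r=7$ at the end of~\cite[\S5]{ceo} shows that no larger $r$ can be allowed.

\begin{example}\label{ex:seven}
Let $r\geq7$ and $n=r-1$. There are no minors, and by Theorem~\ref{thm:pfaffian} and Krull's theorem,
\[
\dim\Sigma\geq3\binom{n+1}{2}-\binom{n-2}{2}=n^2+4n-3.
\]
On the other hand, $\dim\sigma\leq r(n+2)=n^2+3n+2$. The first bound exceeds the second by $n-5>0$, so $\Sigma$ and $\sigma$ differ even as sets.
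\end{example}

\end{document}
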